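# Optimal reconstruction rates for random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of the latent positions of a random geometric graph from its adjacency matrix. The vertices are $n$ uniform points in a cube of volume $n$ in dimension $d\ge2$, joined when their distance is at most $r$. For polynomially growing $r$ we construct a polynomial-time estimator whose maximal error is $r^{1-d}$, up to a power of $\log n$. We also show that every estimator has error at least of order $r^{1-d}\log n$. In the plane with $r=n^\alpha$, the optimal error is therefore $n^{-\alpha+o(1)}$ for every $0<\alpha<1/2$. The best earlier bound was $n^{1/2-4\alpha/3}$ for $\alpha<3/8$ and $\sqrt{\log n}$ otherwise. The proof treats local distance estimates as noisy evaluations of a first-order differential operator, whose inverse gains enough regularity to stop local errors from accumulating.

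## 1. Introduction

Many networks record which objects are close to each other, but not where the objects are. Recovering the positions from this information is the basic task in sensor localisation [15, 6, 12] and in latent space modelling [10, 11]. Its standard probabilistic formulation is the random geometric graph. One places $n$ independent uniform points in a square of area $n$, joins those at distance at most $r$, and reveals only the graph. The problem is to determine how accurately all positions can be reconstructed, up to a symmetry of the square.

Díaz, McDiarmid and Mitsche [8] obtained a maximal error of about $r$ for $n^{3/14}\ll r\ll n^{1/2}$. Arias-Castro, Channarond, Pelletier and Verzelen [2] analysed estimators based on graph distances. Dani, Díaz, Hayes and Moore [7] were the first to achieve an error below $r$, by combining graph distances with counts of common neighbours. For $r=n^\alpha$ their error is

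$$
O(n^{1/2-4\alpha/3})\quad\text{if }\alpha<3/8,\qquad O(\sqrt{\log n})\quad\text{if }3/8\le\alpha<1/2, \tag{1.1}
$$

and their method extends to cubes of any fixed dimension. To our knowledge, (1.1) is the best available bound. On the other side, a typical vertex can be moved by about $1/r$ without changing the graph. The gap between $1/r$ and (1.1) is polynomial for every $\alpha$, and the optimal exponent has remained open.

The goal of this paper is to determine that exponent. Our starting point is an idea of Gaudlitz and Wang [9] from probabilistic numerics. They observe a differential operator of order $m$ at noisy collocation points. The inverse of its linearisation gains $m$ derivatives, so the noise averages out even in strong norms when $m>d/2$. We apply this mechanism to the linearised strain of a displacement field, which has order one. The plane is then the borderline case, and it costs only logarithmic factors. The theorems of [9] do not apply directly, because our design points are unknown and our errors are dependent and biased.

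### 1.1. Main contributions

We work in any fixed dimension $d\ge2$. For $r=n^\alpha$ with $0<\alpha<1/d$, we prove that the smallest achievable maximal error lies between

$$
c\,r^{1-d}\log n\qquad\text{and}\qquad r^{1-d}(\log n)^{C\log(1/\alpha)},
$$

see Theorems 3.4 and 3.5. The upper bound is attained in polynomial time, and a version of it holds down to polylogarithmic radii. Up to logarithms, locating all vertices simultaneously is thus no harder than locating one vertex when the others are known.

Our first result is local. Counting common neighbours gives accuracy about $r^{1-d/2}$. Much more information is carried by pairs whose distance is very close to $r$. These pairs impose one-sided constraints, like the cables and struts of a tensegrity framework [14]. Theorem 3.1 is a uniform-norm stability estimate for this sparse system. It shows that one linear programme locates all vertices of a bounded graph neighbourhood to accuracy $r^{1-d}$, up to logarithms (Theorem 3.2).

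Our second result passes from local to global accuracy. Suppose that links of length $h$ can be measured with error $\delta$. Along a path of $M$ links, even centred independent errors add up to $\delta\sqrt M$. We instead invert the strain by averaging over a cone of paths. A link at distance $jh$ from the target then has weight of order $j^{1-d}$, and the variance is of order

$$
\delta^2\sum_{j\le M}j^{d-1}\,j^{2-2d}\lesssim\delta^2\log M. \tag{1.2}
$$

The bias does not average out. However, the law of a local estimator is invariant under isometries, so its bias acts as a single deterministic dilation. This dilation is removed at the end, using the size of the cube. Theorem 3.3 makes the argument rigorous, and we iterate it until one chart covers the graph.

Several ingredients have earlier sources. Common-neighbour distance estimates are used in [7], and the stitching of local charts in [15, 6]. Our inversion formula is a linearised form of classical scaling [17]. The averaging effect (1.2) is known for linear relative measurements with independent centred noise [3], and multiscale schemes are used for synchronisation on grids [1]. One step in the proof of Theorem 3.1 is a quantitative infinitesimal version of the Beckman–Quarles theorem [4].

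### 1.2. Outline

Section 2 introduces the model and the notion of an atlas. Section 3 states the local, the local-to-global and the global results, and Section 4 discusses three regimes for the radius. All proofs are given in the appendices.

## 2. Statistical model and local charts

### 2.1. Notation

The dimension $d\ge2$ is fixed, and $\Lambda=\log n$. Constants $c,C>0$ and those implicit in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $d$. All statements are for sufficiently large $n$. We write $B(z,t)$ for a closed Euclidean ball, $\omega$ for the volume of the unit ball, and $e_1,\dots,e_d$ for the coordinate vectors. An *infinitesimal rigid motion* is a map $p\mapsto \Omega p+b$ with $\Omega^\top=-\Omega$. The set of vertices within graph distance $H$ of a vertex $o$ is denoted by $\mathcal N_H(o)$.

### 2.2. Statistical setting

Let $X_1,\dots,X_n$ be independent and uniform on the centred cube of volume $n$. We observe the graph in which $v\sim w$ if and only if $|X_v-X_w|\le r$. The loss of an estimator $\hat X$ is

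$$
\operatorname{err}(\hat X,X)=\min_{\pi}\max_{v}|\hat X_v-\pi X_v|,
$$

where $\pi$ ranges over the $2^dd!$ symmetries of the cube. For a large constant $A$ and a small constant $c_0$, we assume throughout that

$$
\Lambda^{A}\le r\le c_0n^{1/d}. \tag{2.1}
$$

For the upper bounds we take $r$ as the unit of length and put

$$
N=r^d,\qquad \ell=n^{1/d}/r,\qquad Q=[-\ell/2,\ell/2]^d.
$$

We let $(x_v)_{v\in V}$ be a Poisson process of intensity $N$ on $Q$, with edges at distance at most $1$. The vertices are ordered by independent uniform marks, which are used only to break ties. Conditioning on $|V|=n$ recovers the rescaled original model. This event has probability at least $c/\sqrt n$.

All tolerances below are at least $1/n$. Rounding to a sufficiently large multiple of $\log n$ bits therefore affects none of the estimates, and we ignore it. A computation that is not well defined returns zero.

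### 2.3. Contacts and atlases

Put

$$
k=\lceil\Lambda\rceil,\qquad\gamma=\Lambda^{-2},\qquad\kappa=\Lambda^{-A_1},\qquad\tau=\Lambda^{A_2}/N.
$$

The constants $A_1,A_2\ge2$ are fixed in Appendix D. The constant $A$ in (2.1) is chosen afterwards, so that $N$ exceeds each of the finitely many powers of $\Lambda$ needed below.

We call $w$ an *inner contact* of $v$ if $1-\tau\le|x_v-x_w|\le1$, and an *outer contact* if $1<|x_v-x_w|\le1+\tau$. Fix a partition of $Q$ into congruent cubic cells of diameter between $\kappa/2$ and $\kappa$.

**Lemma 2.1.** *The following properties hold on an event $\mathcal G$ of probability at least $1-e^{-c\Lambda^2}$.*

**(G1)** *Each cell contains between half and twice its expected number of vertices. For all vertices $v,w$, possibly equal, the number of vertices in $B(x_v,1)\cap B(x_w,1)$ is within $\Lambda\sqrt N$ of $N\operatorname{vol}(Q\cap B(x_v,1)\cap B(x_w,1))$.*

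**(G2)** *If $v$ is a vertex, $|e|=1$ and $B(x_v+e,\kappa)\subset Q$, then this ball contains an inner and an outer contact of $v$.*

**(G3)** *Let $|x_v-x_w|\le4\kappa$, $B(x_v,2)\subset Q$ and $1\le i\le d$. Then there are vertices $v=v_0,\dots,v_{2k}=w$ in $B(x_v,2)$ with the following property. For odd $j$, the vertex $v_j$ is an inner contact of $v_{j-1}$ and $|x_{v_j}-x_{v_{j-1}}-e_i|\le2\gamma$. For even $j$, it is an outer contact and $|x_{v_j}-x_{v_{j-1}}+e_i|\le2\gamma$.*

*Proof.* See Appendix D. ∎

By (G1), every point of $Q$ is within $\kappa$ of a vertex. Following line segments gives

$$
\{v:|x_v-x_o|\le H/2\}\subset\mathcal N_H(o)\subset\{v:|x_v-x_o|\le2H\},\qquad H\ge8. \tag{2.2}
$$

For $z\in Q$ and $1/8\le t\le20\sqrt d\,\ell$, the set $Q\cap B(z,t)$ contains a ball of radius $ct$. Comparing sums with integrals cell by cell, we obtain for every affine function $f$ that

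$$
\sum_{x_v\in B(z,t)}f(x_v)^2\asymp Nt^d\big(f(z)^2+t^2|\nabla f|^2\big). \tag{2.3}
$$

Both (2.2) and (2.3) remain true if the positions and the cube are multiplied by a factor in $[0.9,1.1]$.

A rule that assigns an output to each vertex $o$ is *$H$-local* if the output depends only on the graph induced on $\mathcal N_H(o)$, its root $o$, and the order of its vertices. Let $C_*\ge20$ be the constant fixed in the proof of Theorem 3.2.

**Definition 2.2.** An *atlas of scale* $L\ge8$ is a $C_*L$-local rule that assigns to each vertex $o$ a chart $\psi_o:\mathcal N_L(o)\to\mathbb R^d$. Let $\delta,\lambda>0$ be deterministic. The atlas has *accuracy $\delta$ and dilation $\lambda$ on an event* if, on that event, for each $o$ there is an isometry $g_o$ with

$$
|\psi_o(v)-g_o(\lambda x_v)|\le\delta,\qquad v\in\mathcal N_L(o).
$$

The algorithms do not need to know $\lambda$.

## 3. Main results

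We begin with reconstruction at the scale of the connection radius. We then enlarge the charts and deduce the global rates.

### 3.1. Local stability

A vector field $(u_v)$ on a set of vertices is *$\varepsilon$-admissible* if, for all pairs in this set,

$$
(x_w-x_v)\cdot(u_w-u_v)\ \begin{cases}\le\varepsilon&\text{for inner contacts},\\ \ge-\varepsilon&\text{for outer contacts}.\end{cases}
$$

These inequalities linearise the requirement that the displacement $u$ preserves the graph. They are unchanged when an infinitesimal rigid motion is subtracted from $u$.

**Theorem 3.1 (Stability in the uniform norm).** *On $\mathcal G$ the following holds. If $B(z,10)\subset Q$ and $u$ is $\varepsilon$-admissible on the vertices of $B(z,10)$, then there is an infinitesimal rigid motion $\rho$ with*

$$
\max_{x_v\in B(z,10)}|u_v-\rho(x_v)|\le C\Lambda\varepsilon.
$$

*Proof.* See Appendix A. ∎

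No smoothness of $u$ is assumed, although a vertex typically has only polylogarithmically many contacts.

**Theorem 3.2 (Local reconstruction).** *There is an atlas of scale $8$, computable in polynomial time, which has accuracy $\Lambda^2\tau$ and dilation $1$ on $\mathcal G$.*

*Proof.* See Appendix A. ∎

### 3.2. From local to global accuracy

The next theorem applies to any atlas. It makes no assumption on the bias of the charts.

**Theorem 3.3 (Enlarging an atlas).** *Consider an atlas of scale $L$ with accuracy $\delta\le L/\Lambda$ and dilation $\lambda\in[0.9,1.1]$ on an event $\mathcal A\subset\mathcal G$. Let*

$$
2\le M\le(L/\delta)^{1/5},\qquad ML\le8\sqrt d\,\ell.
$$

*From its charts one can compute, in polynomial time, an atlas of scale $ML$ with accuracy $\Lambda^3\delta$ and dilation $\lambda(1+\beta)$ on an event $\mathcal A'\subset\mathcal A$. Here $\beta$ is deterministic, $|\beta|\le C\delta/L$, and $\mathbb P(\mathcal A\setminus\mathcal A')\le e^{-\Lambda^2}$.*

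*Proof.* See Appendix B. ∎

### 3.3. Optimal reconstruction rates

We now return to the original model with exactly $n$ points in a cube of volume $n$.

**Theorem 3.4 (Upper bound).** *Assume (2.1). There is a polynomial-time estimator $\hat X$ such that, with probability at least $1-e^{-c(\log n)^2}$,*

$$
\operatorname{err}(\hat X,X)\le r^{1-d}(\log n)^{C\log(\log n/\log r)}.
$$

*Proof.* See Appendix C. ∎

**Theorem 3.5 (Lower bound).** *Assume (2.1). Uniformly over all, possibly randomised, estimators based on the graph and on $r$,*

$$
\mathbb P\big(\operatorname{err}(\hat X,X)\ge c\,r^{1-d}\log n\big)\to1.
$$

*Proof.* See Appendix C. ∎

**Remark 3.6.** (i) The radius need not be known. Apart from the final scaling to side length $n^{1/d}$, the algorithm uses only $n$ and $N$. The proofs are unchanged, up to constants, if its input is a deterministic $N'$ with $\omega|N'-N|\le\Lambda\sqrt N$. By (G1), the number $\max_v|\mathcal N_1(v)|/\omega$ satisfies this inequality. It has $O(n)$ possible values in this range, so a union bound allows it to be used as the input.

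(ii) We do not determine the optimal power of $\log n$. The proofs use both the uniform density and the sharp connection threshold.

## 4. Examples

### 4.1. Polynomial radii in the plane

Let $d=2$ and $r=n^\alpha$ with $0<\alpha<1/2$. The optimal error is $n^{-\alpha}$ up to logarithmic factors, so it tends to zero for every $\alpha$.

| $\alpha$ | Bound (1.1) | Optimal error, up to logarithms |
|---|---|---|
| $1/8$ | $n^{1/3}$ | $n^{-1/8}$ |
| $1/4$ | $n^{1/6}$ | $n^{-1/4}$ |
| $2/5$ | $\sqrt{\log n}$ | $n^{-2/5}$ |

### 4.2. Slowly growing radii

For every radius satisfying (2.1), the upper and lower bounds differ by a factor of at most $\exp(C(\log\log n)^2)$. In particular, polylogarithmic degrees suffice for an error of $n^{o(1)}$ in a cube of side $n^{1/d}$.

### 4.3. Higher dimensions

Let $d\ge3$ and $r=n^\alpha$ with $1/(d(d-1))<\alpha<1/d$. The probability that some two latent points are within distance $t$ is $O(nt^d)$. The error in Theorem 3.4 is therefore asymptotically smaller than the minimal spacing. With probability tending to one, and after one symmetry of the cube, each $\hat X_v$ is closer to $X_v$ than to any other latent point.

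## Appendix A. Proofs for Section 3.1

Throughout this appendix we work on $\mathcal G$.

**Lemma A.1.** *Fix $0<s\le1/4$. Let $B(z,s)\subset Q$, and let $v$ be a vertex with $\big||x_v-z|-1\big|\le s/2$. Suppose that an affine function $f$ satisfies $f(x_w)\le\varepsilon$ at all inner contacts of $v$ in $B(z,s)$, and $f(x_w)\ge-\varepsilon$ at all outer contacts of $v$ in $B(z,s)$. Then $|\nabla f|\le C_s\varepsilon$.*

*Proof.* The unit sphere about $x_v$ contains a point $p$ with $|p-z|\le s/2$. Let $\Gamma$ be its intersection with $B(p,s/4)$. For each $q\in\Gamma$ we have $B(q,\kappa)\subset B(z,s)$, so (G2) gives $|f(q)|\le\varepsilon+\kappa|\nabla f|$. The cap $\Gamma$ has a fixed shape and lies in no hyperplane. Hence $|\nabla f|\le C_s'\sup_\Gamma|f|$, and the term $\kappa|\nabla f|$ can be absorbed. ∎

Let $v,z,s$ be as in the lemma, and let $u$ be $\varepsilon$-admissible on a set containing $v$ and all vertices of $B(z,s)$. Taking $f(p)=(x_v-p)\cdot u_v$ gives

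$$
|u_v|\le C_s\Big(\varepsilon+2\max_{x_w\in B(z,s)}|u_w|\Big). \tag{A.1}
$$

**Proof of Theorem 3.1.** Take $z$ as the origin. Subtract from $u$ an infinitesimal rigid motion that minimises $\eta=\max_{x_v\in B(0,10)}|u_v|$, and put $\varepsilon'=k(\varepsilon+\gamma\eta)$.

**Step 1: nearby vertices.** Let $v,w$ be vertices in $B(0,8)$ with $|x_v-x_w|\le4\kappa$. At every step of the path in (G3), odd or even, admissibility gives

$$
e_i\cdot(u_{v_j}-u_{v_{j-1}})\le\varepsilon+4\gamma\eta.
$$

We sum over $j$, exchange $v$ and $w$, and let $i$ vary. This yields $|u_v-u_w|\le C\varepsilon'$.

**Step 2: unit distances.** For $p\in B(0,7)$, let $u(p)$ be the value of $u$ at a nearest vertex. Let $p,p+e\in B(0,7)$ with $|e|=1$, and let $v$ be the vertex used for $p$. By (G2), $v$ has an inner and an outer contact in $B(x_v+e,\kappa)$. Both are within $3\kappa$ of the vertex used for $p+e$. The two admissibility inequalities and Step 1 give

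$$
|e\cdot(u(p+e)-u(p))|\le\varepsilon+2\kappa\eta+C\varepsilon'\le C\varepsilon'. \tag{A.2}
$$

**Step 3: all distances.** Write $\Delta_au(p)=u(p+a)-u(p)$. Fix a unit vector $e$ and a two-dimensional subspace $E$ containing it, with orthogonal projection $P_E$. We claim that

$$
|P_E\Delta_a\Delta_bu(p)|\le C\varepsilon'\qquad\text{for all unit }a,b\in E,\quad p\in B(0,4). \tag{A.3}
$$

By (A.2), the inner products of $\Delta_a\Delta_bu(p)$ with $a$ and with $b$ are $O(\varepsilon')$, even for $p\in B(0,5)$. This proves the bound if the lines spanned by $a$ and $b$ make an angle of at least $\pi/6$. Otherwise write $b=b_1+b_2$, where $b_1,b_2$ are the rotations of $b$ by $\pm\pi/3$ in $E$. Both satisfy the angle condition, and

$$
\Delta_bu(p)=\Delta_{b_1}u(p)+\Delta_{b_2}u(p+b_1).
$$

This proves (A.3).

For $0\le t\le1$, the vector $te$ is a sum of two unit vectors of $E$. Expanding in the same way shows that $|e\cdot\Delta_{te}\Delta_{te}u|\le C\varepsilon'$ on $B(0,2)$.

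Now fix $p\in B(0,1)$, and put

$$
f(t)=e\cdot u(p+te),\qquad g(t)=f(t)-(1-t)f(0)-tf(1),\qquad 0\le t\le1.
$$

The function $g$ is bounded, vanishes at both endpoints, and has second differences of size $O(\varepsilon')$. For $t\le1/2$, the points $0,t,2t$ give $|g(t)|\le\frac12\sup|g|+C\varepsilon'$. For $t\ge1/2$, the points $2t-1,t,1$ give the same bound. Hence $\sup|g|\le C\varepsilon'$.

By (A.2), also $|f(1)-f(0)|\le C\varepsilon'$, so $|f(t)-f(0)|\le C\varepsilon'$ on $[0,1]$. Splitting a segment at its midpoint, we conclude that

$$
|(p-q)\cdot(u(p)-u(q))|\le C\varepsilon',\qquad p,q\in B(0,1). \tag{A.4}
$$

**Step 4: conclusion.** Apply (A.4) to the points $0,e_1,\dots,e_d$. The matrix with columns $u(e_j)-u(0)$ has symmetric part $O(\varepsilon')$. There is therefore an infinitesimal rigid motion $\rho$ such that $\tilde u=u-\rho$ is $O(\varepsilon')$ at these $d+1$ points. Since $\tilde u$ also satisfies (A.4),

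$$
e_j\cdot\tilde u(p)=p\cdot\tilde u(p)-(p-e_j)\cdot\tilde u(p)=O(\varepsilon'),\qquad p\in B(0,1).
$$

Suppose that $\tilde u=O(\varepsilon')$ at the vertices of $B(0,t)$, where $t\ge1$, and let $t<|x_v|\le t+1/2$. The ball of radius $1/4$ about $x_v-x_v/|x_v|$ lies in $B(0,t)$, so (A.1) gives $\tilde u_v=O(\varepsilon')$. After eighteen such steps the bound holds on $B(0,10)$.

By the minimality of $\eta$, we have $\eta\le Ck(\varepsilon+\gamma\eta)$. Since $k\gamma\to0$, it follows that $\eta\le C\Lambda\varepsilon$. ∎

To reach the boundary of the cube we use chains of unit steps. Put $s_0=1/(4\sqrt d)$.

**Lemma A.2.** *Let $B(z,1/2)\subset Q$ and $x\in Q$. There are points $z=z_0,\dots,z_m=x$ with $m\le|x-z|+C$, with $|z_{j+1}-z_j|=1$, and with $B(z_j,s_0)\subset Q$ for $j<m$.*

*Proof.* From each of $z$ and $x$, take $\lceil2\sqrt d\rceil$ equal steps of the form $(\pm1,\dots,\pm1)/\sqrt d$, with signs pointing away from the nearer faces. Each new point is at distance at least $1/\sqrt d$ from $\partial Q$, and the two final points are at distance at least $2$. Join these by unit steps along their segment. Replace any incomplete last step by two sides of an isosceles triangle. ∎

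**Proof of Theorem 3.2.** Fix a vertex $o$ and put $\eta_*=\Lambda/\sqrt N$. For large $A$ we have $\eta_*^2\le\tau$ and $\Lambda\tau\le\eta_*$.

**Step 1: an initial chart.** Call $v$ *full* if $|\mathcal N_1(v)|\ge\omega N-4\Lambda\sqrt N$. By (G1), every vertex at distance at least $1$ from $\partial Q$ is full. Conversely, a full vertex satisfies $\operatorname{vol}(B(x_v,1)\setminus Q)\le5\eta_*$, and in particular $B(x_v,1/2)\subset Q$.

The volume of the intersection of two unit balls is a decreasing function of the distance between their centres. Its derivative is bounded away from zero on $[0,3/2]$. Inverting this function at $|\mathcal N_1(v)\cap\mathcal N_1(w)|/N$, truncated to its range, therefore estimates $|x_v-x_w|$ with error $O(\eta_*)$ whenever $v$ is full and $|x_v-x_w|\le5/4$.

Within a fixed graph distance of $o$ there is a vertex $o'$ such that all of $\mathcal N_1(o')$ is full. Choose the first one. Let $S_0$ consist of the vertices of $\mathcal N_1(o')$ at estimated distance at most $1/2$ from $o'$. This set contains all vertices of $B(x_{o'},1/4)$ and has diameter at most $5/4$. Polarisation gives estimates $G_{vw}$ of $(x_v-x_{o'})\cdot(x_w-x_{o'})$ for $v,w\in S_0$, with error $O(\eta_*)$.

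Choose $w_1,\dots,w_d\in S_0$ to maximise the smallest eigenvalue of $G=(G_{w_iw_j})$. By (G1), this eigenvalue is at least $c$. Put

$$
y_v=G^{-1/2}(G_{vw_i})_{i\le d},\qquad v\in S_0.
$$

With exact inner products, this formula is an isometric image of $x_v$. After a change of coordinates in the analysis, we therefore have $|y_v-x_v|\le\eta_0:=C\eta_*$ on $S_0$, where we take $C\ge1$.

**Step 2: extension to a fixed neighbourhood.** Suppose that some vertices $w$ have been placed at points $y_w$ with error at most $\eta$, where $\eta_*\le\eta\le C\eta_*$. For an unplaced vertex $v$, consider the polyhedron of $(p,t)\in\mathbb R^{d+1}$ defined by

$$
|y_w|^2-2y_w\cdot p+t\ \begin{cases}\le3\eta&\text{for placed }w\sim v,\\ \ge-3\eta&\text{for placed }w\not\sim v.\end{cases}
$$

It contains $(x_v,|x_v|^2-1)$.

Assume that $v,z,s$ are as in Lemma A.1 and that all vertices of $B(z,s)$ are placed. For feasible $(p,t)$, put

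$$
f(q)=-2q\cdot(p-x_v)+t-|x_v|^2+1.
$$

The constrained expression equals $f(y_w)+|y_w-x_v|^2-1$. Since $\tau\le\eta$, the hypothesis of Lemma A.1 holds with $\varepsilon=9\eta+\eta|\nabla f|$. Absorbing the last term gives $|p-x_v|\le C'\eta$, where $C'\ge1$ depends on $s$.

The algorithm proceeds in rounds. It places $v$ at a feasible $p$ whenever each coordinate of $p$ has range at most $2C'\eta$ over the polyhedron. After the round it replaces $\eta$ by $2\sqrt d\,C'\eta$. Every placed vertex satisfies the new error bound, because its true position is feasible.

Consider a chain from Lemma A.2 with $z_0=x_{o'}$. By induction, all vertices of $B(z_j,2^{-j}s_0)$ are placed after round $j$. Hence, for any constant $R$, a bounded number of rounds places all vertices of $B(x_o,R)$. It suffices to consider candidates within a bounded graph distance of $o$, and to choose $C'$ for the finitely many radii that occur. Let $S$ be the set of placed vertices, and let $\eta=O(\eta_*)$ be the final error bound.

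**Step 3: a linear programme.** Find $t_v\in[-\eta,\eta]^d$, $v\in S$, such that for distinct $v,w$,

$$
|y_v-y_w|^2+2(y_v-y_w)\cdot(t_v-t_w)\ \begin{cases}\le1&\text{if }v\sim w,\\ \ge1-4\eta^2&\text{if }v\not\sim w.\end{cases}
$$

The choice $t=x-y$ is feasible. For any feasible $t$, put $u=y+t-x=O(\eta)$. The left-hand side then equals

$$
|x_v-x_w|^2+2(x_v-x_w)\cdot(u_v-u_w)+O(\eta^2).
$$

Thus $u$ is $C\tau$-admissible on $S$.

Choose $z$ with $B(z,10)\subset Q$ and $|z-x_o|\le10\sqrt d$. Apply Theorem 3.1 in this ball. Then apply (A.1), with radii $2^{-j}s_0$, along chains from $z$ to the vertices of $\mathcal N_8(o)$. These chains have bounded length, so a constant $R$ in Step 2 ensures that all vertices involved are placed. We obtain

$$
u_v=\Omega(x_v-z)+b+O(\Lambda\tau),\qquad \Omega^\top=-\Omega,
$$

on $\mathcal N_8(o)$ and on the vertices of $B(z,10)$.

Since $u=O(\eta)$, (2.3) gives $\|\Omega\|=O(\eta)$. Hence $I+\Omega=e^\Omega+O(\tau)$, and $e^\Omega$ is orthogonal. The chart $\psi_o(v)=y_v+t_v$ therefore has accuracy $C\Lambda\tau\le\Lambda^2\tau$. It uses only a bounded graph neighbourhood of $o$, which fixes $C_*$. ∎

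## Appendix B. Proof for Section 3.2

Multiply all positions and the cube by the deterministic number $\lambda$, and keep the notation $x_v$ and $Q$. The vertices still form a homogeneous Poisson process, and (2.2) and (2.3) hold on $\mathcal G$. Put $L'=ML$ and $h=L/8\ge1$.

We use local linear weights to interpolate between vertices. Let $\phi(p)=\max(1-|p|,0)$. For a configuration $y=(y_v)$ and $z\in\mathbb R^d$, put

$$
\phi_v=\phi\Big(\frac{y_v-z}h\Big),\qquad \zeta_v=\Big(1,\frac{y_v-z}h\Big)\in\mathbb R^{d+1},
$$

and define

$$
\mu_z^y(v)=\phi_v\,(1,0,\dots,0)\Big(\sum_w\phi_w\zeta_w\zeta_w^\top\Big)^{-1}\zeta_v.
$$

The weights are unchanged when one isometry is applied to both $y$ and $z$. They satisfy

$$
\sum_v\mu_z^y(v)=1,\qquad\sum_v\mu_z^y(v)y_v=z. \tag{B.1}
$$

**Lemma B.1.** *On $\mathcal G$, suppose that $z,z'$ are within $c_1h$ of $Q$, and that $y,y'$ are uniformly within $c_1h$ of $x$, where $c_1$ is a small constant. Then*

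$$
\|\mu_z^y\|_1\le C,\qquad\|\mu_z^y-\mu_{z'}^{y'}\|_1\le\frac Ch\Big(|z-z'|+\max_v|y_v-y'_v|\Big).
$$

*Proof.* Let $\bar z$ be the point of $Q$ nearest to $z$. We have $\phi_v\ge1/2$ for $x_v\in B(\bar z,h/4)$, and $\phi_v=0$ outside $B(\bar z,2h)$. By (2.3), there are $O(Nh^d)$ nonzero terms. For small $c_1$, (2.3) also shows that all eigenvalues of the inverted matrix are of order $Nh^d$. The functions $\phi_v\zeta_v$ and $\phi_v\zeta_v\zeta_v^\top$ are bounded and $C/h$-Lipschitz in $(z,y_v)$. Both claims follow. ∎

**Proof of Theorem 3.3.** Fix a vertex $o$. Except for the concentration argument in Step 4, we work on $\mathcal A$.

**Step 1: a pilot chart.** Let $v\in\mathcal N_{10L'}(o)$. Along a shortest path, choose vertices $o=o_0,\dots,o_m=v$ with consecutive graph distances at most $L/8$ and with $m\le CM$. Let $T_i$ be an isometry minimising

$$
\sum_w|T_i\psi_{o_{i+1}}(w)-\psi_{o_i}(w)|^2
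$$

over the common domain of the two charts. By (2.2), this domain contains the vertices of $B(x_{o_i},L/4)$ and lies in $B(x_{o_i},2L)$.

Comparison with $g_{o_i}g_{o_{i+1}}^{-1}$ shows that the isometry $U_i=g_{o_i}^{-1}T_ig_{o_{i+1}}$ moves these vertices by at most $4\delta$ in root mean square. By (2.3),

$$
|U_ix_{o_i}-x_{o_i}|+L\|DU_i-I\|\le C\delta.
$$

Put $\tilde\psi_v=T_0\cdots T_{m-1}\psi_v$ and $y_v=\tilde\psi_v(v)$. In the analysis, identify the chart space with the latent space through $g_o$. Then $\tilde\psi_v(w)=Ux_w+O(\delta)$, where $U=U_0\cdots U_{m-1}$. Since the $U_i$ are isometries, $|Ux_v-x_v|\le\sum_i|U_ix_v-x_v|$. Therefore

$$
\|DU-I\|\le CM\delta/L,\qquad|y_v-x_v|\le\eta:=CM^2\delta. \tag{B.2}
$$

The assumptions on $M$ and $\delta$ give

$$
\eta/h\to0,\qquad M\eta^2/h\lesssim\delta,\qquad M\eta/h\lesssim1. \tag{B.3}
$$

Let $\mathcal C$ be the convex hull of $\{y_v:v\in\mathcal N_{L'}(o)\}$. It has diameter at most $5L'$ and lies within $\eta$ of $Q$. By (2.2), (B.2) and (G1), it contains a ball $B(z_*,2s)$ with $s=cL'$. The algorithm selects such a ball. Since $Q$ is convex, $B(z_*,3s/2)\subset Q$.

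All vertices within $2h$ of $\mathcal C$ belong to $\mathcal N_{10L'}(o)$, so Lemma B.1 applies to the pilot positions. Define the unknown displacement field

$$
a(z)=\sum_v\mu_z^y(v)x_v-z=\sum_v\mu_z^y(v)(x_v-y_v),\qquad z\in\mathcal C.
$$

It is bounded by $C\eta$ and has Lipschitz constant $C\eta/h$.

For $v\in\mathcal N_{L'}(o)$, compute

$$
b_v=y_v-\sum_w\mu_{y_v}^y(w)\tilde\psi_v(w).
$$

Then $b_v=DU\,(x_v-y_v-a(y_v))+O(\delta)$, and the vector in parentheses is $O(\eta)$. By (B.2) and (B.3),

$$
x_v=y_v+b_v+a(y_v)+O(\delta). \tag{B.4}
$$

It remains to estimate $a$.

**Step 2: noisy observations of the strain.** Put $D_{vw}=|\psi_v(v)-\psi_v(w)|$. Whenever $|x_v-x_w|\le4h$, this number is defined and

$$
D_{vw}^2-|x_v-x_w|^2=O(h\delta).
$$

For $z,z'\in\mathcal C$ with $t=|z-z'|\in(0,h]$, put $\nu=\mu_{z'}^y-\mu_z^y$ and compute

$$
Y(z,z')=\frac1{2t}\Big(-\frac12\sum_{v,w}\nu(v)\nu(w)D_{vw}^2-t^2\Big).
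$$

Since $\sum_v\nu(v)=0$,

$$
-\frac12\sum_{v,w}\nu(v)\nu(w)|x_v-x_w|^2=\Big|\sum_v\nu(v)x_v\Big|^2=|z'-z+a(z')-a(z)|^2.
$$

Expanding the square gives

$$
Y(z,z')=\frac{z'-z}{t}\cdot\big(a(z')-a(z)\big)+\xi^y(z,z')+O(\eta^2/h), \tag{B.5}
$$

where

$$
\xi^y(z,z')=-\frac1{4t}\sum_{v,w}\nu(v)\nu(w)\big(D_{vw}^2-|x_v-x_w|^2\big).
$$

The first term in (B.5) is the integral of the linearised strain along the link.

Let $\xi=\xi^x$ be the same noise expression, with the weights computed from the true positions. It does not depend on $o$ or on the pilot. Lemma B.1 gives $\|\nu\|_1\le Ct/h$, and hence $|\xi^y|,|\xi|\le C_1\delta$. For links of length $h$ it also gives

$$
|\xi^y-\xi|\le C\delta\eta/h,
$$

and it shows that $\xi$ is $C\delta/h$-Lipschitz in the endpoints. The bounds on $\xi$ hold for all such links within $\eta$ of $Q$.

**Step 3: the bias is a dilation.** Redefine $\xi$ to be zero whenever it is undefined or exceeds $C_1\delta$ in absolute value. On $\mathcal A$, this changes none of the values used here.

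Because the given atlas is local, $\xi(z,z')$ depends only on the marked Poisson points in $B(z,C_2h)$. Its definition is invariant under isometries of this marked configuration. Consequently, its law is the same for all pairs with

$$
|z-z'|=h,\qquad B(z,C_2h)\subset Q.
$$

Denote its unconditional mean by $\beta h$, and put $\beta=0$ if there is no such pair. Then $\beta$ is deterministic and $|\beta|\le C\delta/L$.

For $p,q\in\mathcal C$, cut the segment from $p$ to $q$ into $J=\lfloor|p-q|/h\rfloor$ links $[z_j,z_{j+1}]$ of length $h$, followed by at most one shorter link. Let $\Sigma(p,q)$ be $|p-q|$ times the sum of $Y$ over all these links. Put

$$
W(p,q)=\sum_{j<J}\big(\xi(z_j,z_{j+1})-\beta h\big),
$$

and, for a vector field $f$, put $\Sigma_f(p,q)=(p-q)\cdot(f(p)-f(q))$.

The first terms in (B.5) telescope. There are $O(M)$ links, so (B.3) bounds the sum of the quadratic remainders and of the differences $\xi^y-\xi$ by $C\delta$. The noise on the last link is $O(\delta)$, and $J\beta h=\beta|p-q|+O(\delta)$. Hence

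$$
\Sigma(p,q)=\Sigma_{a+\beta\,\mathrm{id}}(p,q)+|p-q|W(p,q)+O(L'\delta). \tag{B.6}
$$

**Step 4: averaging the noise.** Write $\langle\cdot\rangle_z$ for the average over $q$ uniform in $B(z,s)$. Put $\varsigma^2=s^2/(d+2)$, so that $\langle(q-z)(q-z)^\top\rangle_z=\varsigma^2I$. Define

$$
\mathcal E(p,z)=\varsigma^{-2}\big\langle(q-z)\,|p-q|\,W(p,q)\big\rangle_z
$$

on the deterministic set

$$
\mathcal P=\{(p,z):\operatorname{dist}(p,Q)\le\eta,\ B(z,3s/2)\subset Q,\ |p-z|\le5L'\}.
$$

We claim that, on $\mathcal A$ outside an event of probability at most $e^{-\Lambda^2}$,

$$
\sup_{\mathcal P}|\mathcal E|\le\Lambda^2\delta. \tag{B.7}
$$

Fix $(p,z)\in\mathcal P$. The factor multiplying $W$ is bounded by a constant.

We first bound the mean. The minimum of the signed distances to the faces of $Q$ is a concave function. It is at least $-\eta$ at $p$ and at least $s/2$ at $q$. It is therefore at least $cjh-\eta$ at $z_j$. Thus all but a bounded number of the terms in $W(p,q)$ are centred, and $|\mathbb E\,\mathcal E(p,z)|\le C\delta$.

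Next, partition $\mathbb R^d$ into cubes $\square$ of side $3C_2h$. Write $\mathcal E=\sum_\square\mathcal E_\square$, where $\mathcal E_\square$ collects the links starting in $\square$. Each segment has a bounded number of such links. Comparing the volume of the cone from $p$ over $\square$, truncated at radius $6L'$, with the volume of $B(z,s)$ bounds the fraction of segments that meet $\square$. This gives the deterministic bound

$$
|\mathcal E_\square|\le C\delta\big(1+\operatorname{dist}(p,\square)/h\big)^{1-d}.
$$

Only cubes within $6L'$ of $p$ contribute. The sum of the squares of these bounds is therefore at most

$$
C\delta^2\sum_{1\le j\le CM}j^{1-d}\le C\delta^2\Lambda.
$$

Split the cubes into $2^d$ classes according to the parities of their indices. Within each class, the variables $\mathcal E_\square$ depend on disjoint regions and are independent. Hoeffding's inequality [5], applied to each class and each coordinate, gives

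$$
\mathbb P\big(|\mathcal E(p,z)|>\Lambda^2\delta/2\big)\le Ce^{-c\Lambda^3}.
$$

Take a union bound over a net of $\mathcal P$ with mesh $h/n$ and cardinality $n^{O(1)}$. If $p$ and $q$ each move by at most $h/n$, then $J$ changes by at most one, and the endpoints of the other links move by $O(h/n)$. On $\mathcal A$, this changes $W$ by $O(\delta+M\delta/n)=O(\delta)$, since $M\lesssim\sqrt n$. It follows that $\mathcal E$ changes by $O(\delta)$, which proves (B.7).

Let $\mathcal A'$ be the part of $\mathcal A$ on which (B.7) holds. The bound is uniform, so it covers all roots $o$ and all data-dependent choices of $p$ and $z_*$.

**Step 5: inversion of the strain.** Take $z_*$ as the origin. For a function $F(p,q)$, define the linear operations

$$
\mathcal KF(p)=-\varsigma^{-2}\langle q\,F(p,q)\rangle_0,\qquad
\mathcal RF(p)=\mathcal KF(p)-\tfrac12\varsigma^{-2}\big\langle\mathcal KF(q)\,q^\top\big\rangle_0\,p.
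$$

For a bounded field $f$, put $B_f=\varsigma^{-2}\langle qf(q)^\top\rangle_0$. Expanding $\Sigma_f$ and using $\langle q\rangle_0=0$ gives

$$
\mathcal K\Sigma_f(p)=f(p)+B_fp+c_f
$$

for a constant vector $c_f$. Hence $\varsigma^{-2}\langle\mathcal K\Sigma_f(q)q^\top\rangle_0=B_f^\top+B_f$, and

$$
\mathcal R\Sigma_f(p)=f(p)+\tfrac12(B_f-B_f^\top)p+c_f.
$$

Thus $\mathcal R$ recovers $f$ up to an infinitesimal rigid motion.

Compute $\hat a=\mathcal R\Sigma$. The operator $\mathcal K$ maps the noise term in (B.6) to $-\mathcal E$, and the remainder to a function of size $O(\delta)$. On $\mathcal A'$ we therefore have

$$
\hat a(p)=a(p)+\beta p+\Omega p+b+O(\Lambda^2\delta),\qquad p\in\mathcal C,
$$

where $b$ is constant and $\Omega=\frac12(B_a-B_a^\top)=O(\eta/L')$.

The new chart is

$$
\psi'_o(v)=y_v+b_v+\hat a(y_v),\qquad v\in\mathcal N_{L'}(o).
$$

By (B.2)–(B.4),

$$
\psi'_o(v)=\big((1+\beta)I+\Omega\big)x_v+b+O(\Lambda^2\delta).
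$$

Replacing the matrix by $(1+\beta)e^\Omega$ costs $O(L'\|\Omega\|^2+L'|\beta|\|\Omega\|)=O(\delta)$. This proves the stated accuracy and dilation.

The new rule is $(10L'+C_*L)$-local, and $10L'+C_*L\le C_*L'$ because $M\ge2$ and $C_*\ge20$.

Finally, the averages defining $\mathcal R\Sigma$ can be computed by Riemann sums of mesh $h/n$. By (B.6) and the continuity bounds above, $\Sigma$ is $O(L'M^2\delta)$ and varies by $O(L'\delta)$ over this distance. Since $M^2\lesssim n$, the quadrature error in $\hat a$ is $O(\delta)$. All operations therefore take polynomial time. ∎

## Appendix C. Proofs for Section 3.3

**Proof of Theorem 3.4.**

**Step 1: iteration.** Start from Theorem 3.2, with $L_0=8$ and $\delta_0=\Lambda^2\tau$. Put $t_j=L_j/\delta_j$. While $L_j<3\sqrt d\,\ell$, apply Theorem 3.3 with

$$
M_j=\min\big(t_j^{1/5},\,6\sqrt d\,\ell/L_j\big).
$$

For large $A$ we have $t_0\ge\sqrt N\ge\Lambda^{90}$. At every step except possibly the last,

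$$
t_{j+1}=t_j^{6/5}\Lambda^{-3}\ge t_j^{7/6}.
$$

Hence $\sum_j1/t_j\to0$, all dilations stay in $[0.9,1.1]$, and the hypotheses of Theorem 3.3 hold at every step. Since $t_j\lesssim\ell N\le n$, the number of steps is $O(\log(\log n/\log r))$.

By (2.2), any final chart $\psi$ is defined on all of $V$. Outside an event of probability $e^{-c\Lambda^2}$, it satisfies

$$
|\psi(v)-g(\lambda x_v)|\le\delta,\qquad\tau\le\delta\le N^{-1}\Lambda^{C\log(\log n/\log r)},\qquad\delta/\ell\to0.
$$

**Step 2: alignment with the cube.** Among the matrices $T$ in a $1/n$-net of the orthogonal group, choose one that minimises the longest side of the bounding box of $\{T\psi(v)\}$. As $\ell/n\le\delta$, that side is at most $\lambda\ell+C\delta$. Every row $a$ of the orthogonal matrix $T\,Dg$ therefore satisfies

$$
\max_va\cdot x_v-\min_va\cdot x_v\le\ell+C\delta. \tag{C.1}
$$

For each $i\le d$ and each sign vector $\sigma$, the set

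$$
\{p\in Q:\sigma_ip_i\ge\ell/2-\delta,\ \ \sigma_jp_j\ge0.4\ell\text{ for }j\ne i\}
$$

has volume at least $\delta$. With probability at least $1-e^{-c\Lambda^2}$, each of these sets contains a vertex.

Let $a_i$ be a coordinate of $a$ with largest absolute value, and put $t=\sum_{j\ne i}|a_j|$. From $1-a_i^2\le|a_i|t$ we obtain $1-|a_i|\le t/2$. The left-hand side of (C.1) is thus at least

$$
|a_i|(\ell-2\delta)+0.8\ell t\ge\ell-2\delta+0.3\ell t.
$$

Hence $t=O(\delta/\ell)$, and $T\,Dg$ is within $O(\delta/\ell)$ of a symmetry $\pi$ of the cube.

It follows that $T\psi(v)=\lambda\pi x_v+b+O(\delta)$ for a constant vector $b$. The bounding box of the true points is within $O(\delta)$ of $Q$. Centre the bounding box of the points $T\psi(v)$ and rescale its longest side to $\ell$. The resulting positions are within $O(\delta)$ of $\pi x_v$.

Multiplying by $r$ gives the asserted error. Conditioning on $|V|=n$ increases the failure probability by a factor of at most $C\sqrt n$. ∎

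**Proof of Theorem 3.5.** We use the original units. For a small constant $c$, choose $\theta$ between $c\,r^{1-d}\Lambda$ and $2c\,r^{1-d}\Lambda$ such that $n^{1/d}$ is a multiple of $4\theta$. Divide the cube into slabs of width $4\theta$ in the first coordinate. Write

$$
X_v=Z_v+\sigma_v\theta e_1,
$$

where $\sigma_v=-1$ or $+1$ according to whether $X_v$ lies in the left or the right half of its slab. The signs are independent and uniform. They are independent of the $Z_v$, which are independent with density at most $2/n$.

Call $v$ *free* if $\big||Z_v-Z_w|-r\big|>2\theta$ for every $w\ne v$, and let $F$ be the number of free vertices. The edges at a free vertex are determined by $Z$. Consequently, the graph does not depend on the signs of the free vertices.

Condition on $Z$, on the other signs, and on the randomness of the estimator. This fixes $\hat X$. For each symmetry of the cube, at most one choice of the free signs gives an error smaller than $\theta$. Thus

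$$
\mathbb P(\operatorname{err}(\hat X,X)<\theta)\le2^dd!\;\mathbb E\,2^{-F}. \tag{C.2}
$$

Given $Z_v$, each other point lies in the forbidden shell with probability at most $C\theta r^{d-1}/n\le\Lambda/(8n)$. Hence $\mathbb EF\ge n^{3/4}$.

Let $F^{(w)}$ be the value of $F$ after resampling $Z_w$. The difference $|F-F^{(w)}|$ is at most one plus the number of points in the shells about the old and the new position. Its second moment is $O(\Lambda^2)$. The Efron–Stein inequality [5] gives

$$
\operatorname{Var}F\le\tfrac12\sum_w\mathbb E(F-F^{(w)})^2\le Cn\Lambda^2.
$$

Therefore $F\to\infty$ in probability, and the right-hand side of (C.2) tends to zero. ∎

## Appendix D. Further technical results

We use two standard facts. The first is the multivariate Mecke formula [13, Chapter 4]. For a Poisson process $\mathcal X$ of intensity $N$ on $Q$ and measurable $F\ge0$,

$$
\mathbb E\sum_{z_1,\dots,z_m\in\mathcal X\text{ distinct}}F(z,\mathcal X)=N^m\int_{Q^m}\mathbb E\,F(z,\mathcal X\cup\{z_1,\dots,z_m\})\,dz.
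$$

The second is the Fourier decay of smooth measures on the sphere [16, Chapter VIII, §3]. If $\sigma$ has a smooth density $f$ on the unit sphere, then for some $m=m(d)$,

$$
|\hat\sigma(\zeta)|\le C\|f\|_{C^m}(1+|\zeta|)^{-(d-1)/2}. \tag{D.1}
$$

**Proof of Lemma 2.1.** By the Mecke formula, it suffices to bound each failure probability by $Ce^{-c\Lambda^2}$ when the one or two distinguished vertices are at fixed positions. We begin with (G3), for a fixed direction $e_i$.

**Step 1: the distribution of a path.** Let $\chi\ge0$ be a smooth function supported in the unit ball, with $\chi(0)>0$. Let $\sigma$ be the probability measure on the unit sphere with density proportional to $\chi((e-e_i)/\gamma)$, and let $\check\sigma$ be its image under $e\mapsto-e$.

For independent $E\sim\sigma$ and $T$ uniform on $(0,1)$, let $K_-$ and $K_+$ be the densities of $(1-\tau T)E$ and $-(1+\tau T)E$. Since $\tau\le\gamma$, they are carried by the odd and the even steps allowed in (G3), respectively. Moreover,

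$$
\|K_\pm\|_\infty\le K_*:=C\gamma^{1-d}/\tau.
$$

By (D.1), the Fourier transforms of $\sigma,\check\sigma,K_-,K_+$ are bounded by $\min(1,\Lambda^C(1+|\zeta|)^{-1/2})$. Put $j_0=2d+4$. By Fourier inversion, every convolution of at least $j_0$ of these measures has a density whose supremum and Lipschitz constant are at most $\Lambda^{A_0}$, for some $A_0=A_0(d)\ge0$. We now fix

$$
A_1=A_0+2,\qquad A_2=2A_0+dA_1+2d+3.
$$

The density $q_0=(\sigma*\check\sigma)^{*k}$ has a nonnegative Fourier transform, so it is maximal at the origin. Its support lies in $B(0,2k\gamma)$, which has volume less than one. Hence $q_0(0)\ge1$.

Let $q=(K_-*K_+)^{*k}$. Replace the $2k$ factors of $q_0$ by those of $q$, one at a time. Each replacement moves mass by at most $\tau$, and the convolution of the other factors is $\Lambda^{A_0}$-Lipschitz. Thus $\|q-q_0\|_\infty\le2k\tau\Lambda^{A_0}\to0$ for large $A$. It follows that

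$$
q(p)\ge1/2\qquad\text{for }|p|\le4\kappa. \tag{D.2}
$$

**Step 2: a second-moment bound.** Split the Poisson process at random into $\lceil\Lambda^2\rceil$ groups, each with $2k-1$ layers. The layers are independent Poisson processes of a common intensity $N_0\asymp N\Lambda^{-3}$.

Fix endpoints $z_0,z_{2k}$ with $|z_0-z_{2k}|\le4\kappa$ and $B(z_0,2)\subset Q$. Within one group, put

$$
Z=N_0^{-(2k-1)}\sum_{z_1,\dots,z_{2k-1}}\ \prod_{j=1}^{2k}K_j(z_j-z_{j-1}),
$$

where $z_j$ ranges over layer $j$, and $K_j$ equals $K_-$ for odd $j$ and $K_+$ for even $j$. Every contributing path stays in $B(z_0,1+4k\gamma)\subset B(z_0,2)$. Therefore $Z>0$ implies that the required path exists. By (D.2),

$$
\mathbb EZ=q(z_{2k}-z_0)\ge1/2.
$$

Expand $Z^2$ according to the set $S\subset\{1,\dots,2k-1\}$ of layers in which the two paths use the same point. The set $S$ cuts the $2k$ steps into $|S|+1$ consecutive blocks. Let $q_{S,0},\dots,q_{S,|S|}$ be the convolutions of the $K_j$ over these blocks. The term with $S=\emptyset$ is $(\mathbb EZ)^2$, so the Mecke formula gives

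$$
\operatorname{Var}Z=\sum_{S\ne\emptyset}N_0^{-|S|}\,\big(q_{S,0}^2*\dots*q_{S,|S|}^2\big)(z_{2k}-z_0).
$$

Each block density satisfies $\|q_{S,j}\|_\infty\le K_*$ and $\|q_{S,j}^2\|_1\le K_*$. Put

$$
\vartheta=K_*/N_0\le C\Lambda^{2d+1-A_2}.
$$

Use the supremum norm for a longest block and the $L^1$ norm for the others. If a longest block has at least $j_0$ steps, the summand is at most $\Lambda^{2A_0}\vartheta^{|S|}$. Otherwise $|S|\ge2k/j_0-1$, and the summand is at most $K_*^2\vartheta^{|S|}$. Since $K_*\le N\le n\le e^k$,

$$
\operatorname{Var}Z\le\Lambda^{2A_0}\big((1+\vartheta)^{2k}-1\big)+4^ke^{2k}\vartheta^{2k/j_0-1}\to0.
$$

Chebyshev's inequality gives $\mathbb P(Z=0)\le1/2$. The groups are independent, so the probability that none of them contains a path is at most $2^{-\Lambda^2}$. This proves (G3).

**Step 3: the remaining properties.** For large $A$, the expected number of vertices in each cell exceeds $\Lambda^2$. Both parts of (G1) then follow from the Poisson Chernoff bounds and a union bound.

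For (G2), take a $\kappa/2$-net of the unit sphere. We may assume that $\tau\le\kappa/4$. For each $e$ in the net with $B(x_v+e,\kappa/2)\subset Q$, this ball meets each of the two contact shells in volume at least $c\kappa^{d-1}\tau$. The probability that such an intersection contains no vertex is at most

$$
\exp(-cN\kappa^{d-1}\tau)\le e^{-\Lambda^2}.
$$

Every ball in (G2) contains one of these smaller balls. A union bound over the net completes the proof. ∎
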